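\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eL}{\mathsf{L}}
\newcommand{\eT}{\mathsf{T}}
\newcommand{\eB}{\mathsf{B}}
\newcommand{\eR}{\mathsf{R}}
\DeclareMathOperator{\bx}{box}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}

\title[A short proof of Woo's theorem]{A short proof of Woo's theorem on permutations with $P_{id,w}(q)=1+q^h$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By deleting extreme entries of a permutation and reading off local
equations from what remains, we reprove Woo's theorem, conjectured by
Billey and Braden, on permutations with Kazhdan-Lusztig polynomial
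$1+q^h$.  The proof identifies the singularity at the identity, and it
needs neither the Decomposition Theorem nor the classification of
singular loci of Schubert varieties.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

To permutations $u\leq w$ in $S_n$, Kazhdan and Lusztig~\cite{KL1}
attached a polynomial $P_{u,w}(q)$.  They later showed~\cite{KL2} that
its coefficient of $q^i$ is the dimension of the local intersection
cohomology, in degree $2i$, of the Schubert variety $X_w$ along the
cell indexed by $u$.  Thus $P_{id,w}(1)$ measures how singular $X_w$
is.  It equals $1$ exactly when $X_w$ is smooth~\cite{Deo}, which
happens exactly when $w$ avoids $3412$ and $4231$~\cite{LakSan}.

We give a new proof of the following theorem of
Woo~\cite[Thm.~1.1]{Woo}, which concerns the next value.

\begin{theorem}
\label{thm:main}
Let $w$ be a permutation avoiding $653421$, $632541$, $463152$,
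$526413$, $546213$, and $465132$, such that the singular locus of $X_w$
is nonempty and irreducible.  Then $P_{id,w}(q)=1+q^h$, where $h=h(w)$.
In particular, $P_{id,w}(1)=2$.
\end{theorem}

The {\bf height} of an occurrence of $3412$ is its first value minus its
last value.  We write $h(w)$ for the least height of an occurrence in
$w$, and put $h(w)=1$ if $w$ avoids $3412$.  We call $w$ {\bf
admissible} if it satisfies the hypotheses of Theorem~\ref{thm:main}.
What we actually prove is a description of the singularity.

\begin{theorem}
\label{thm:cone}
Let $w$ be admissible and $h=h(w)$.  A neighborhood of the identity point
in $X_w$ is isomorphic to the product of an affine space and a cone $C$,
with the identity point going to the origin.  If $h=1$, then $C$ is the
variety of $2\times l$ matrices of rank at most $1$, for some $l\geq2$.
If $h>1$, then $C$ is the quadric $x_0y_0+\cdots+x_hy_h=0$.
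\end{theorem}

Theorem~\ref{thm:main} then follows from the Betti numbers of
$\PP^1\times\PP^{l-1}$ and of a smooth quadric.  We also recover
\cite[Cor.~1.2]{Woo}.

\begin{corollary}
\label{cor:main}
Let $w$ be admissible, with $\Sing X_w=X_v$.  Then $P_{u,w}(q)$ is
$1+q^{h(w)}$ for $u\leq v$, and $1$ for all other $u\leq w$.
\end{corollary}

Billey and Braden~\cite{BilBra} stated that $P_{id,w}(1)=2$ forces $w$ to
be admissible, and conjectured the converse.  Woo's proof of their
conjecture is the only earlier one we know of.  It starts from the
classification of the components of $\Sing X_w$
\cite{BilWar,Cor2,KLR,Man}.  A long case analysis shows that a partial
resolution of Cortez~\cite{Cor2} is smooth and determines its fibers, and
two further resolutions handle permutations avoiding $3412$.  The
polynomial is then extracted from the Decomposition Theorem by the method
of Polo~\cite{Polo}.  Since then, Gaetz and Gao~\cite{GaeGao} have found
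the lowest positive power of $q$ in every $P_{id,w}$, and Burrull, Li,
and Zeng~\cite{BLZ} have built on Woo's lemmas to treat $P_{id,w}(1)=3$
when the singular locus is irreducible.

Our proof has three steps.  We first delete extreme entries of $w$ for as
long as this only removes an affine factor from the singularity.  Next we
use irreducibility: if $\Sing X_w=X_v$, then the rank functions of $v$
and $w$ can differ only inside the bounding rectangle of each $3412$ and
each $4231$.  This fact and a small refinement of it force what is left
of $w$ to be $5274163$ with each entry replaced by a decreasing run,
possibly empty.  Finally, for such a permutation one multiplication of
block matrices gives the local equations.  Besides basic facts on
Schubert cells, we quote only the Lakshmibai-Sandhya criterion, Fulton's
essential set, the smoothness of torus fixed loci, the theorem
of~\cite{KL2}, and the intersection cohomology of a cone.

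Several ingredients are borrowed, although we prove them in the form we
need.  The deletion step and Lemma~\ref{lem:corner} come from the study
of smooth Schubert varieties by Ryan, Wolper, and
Gasharov~\cite{Ryan,Wol,Gas}; see also~\cite[\S5.3]{LapShu}.  The use of
torus fixed points to lift singularities from patterns is taken
from~\cite{BilBra}.  Lemma~\ref{lem:covex} is the easy half of a result
of Cortez~\cite{Cor1}, based on a construction of Zelevinsky~\cite{Zel}.
The division of a minimal $3412$ into nine regions appears
in~\cite{Cor2,Woo,GaeGao}.  The link between Schubert varieties and
varieties of complexes goes back to Musili and Seshadri~\cite{MusSes}.
The cones in Theorem~\ref{thm:cone} are among those found by
Manivel~\cite{Man2} and Cortez~\cite{Cor2} at generic points of the
singular locus, so the theorem says that for admissible $w$ the
singularity gets no worse at the identity.  Our contribution is the
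rectangle argument, which reduces the whole problem to one family of
permutations.

\section{Preliminaries}

This section fixes notation and states five lemmas.  Their proofs are in
Section~\ref{sect:lemmas}.

\subsection{Permutations and their graphs}

An {\bf entry} of $w\in S_n$ is a point $(i,w(i))$ of the plane, with
positions increasing to the right and values increasing upward.  Two
entries form an {\bf ascending pair} if one is southwest of the other,
and a set of entries is {\bf decreasing} if it has no ascending pair.
Directions are strict unless qualified by ``weakly''.  We write $\eL$,
$\eT$, $\eB$, and $\eR$ for the leftmost, top, bottom, and rightmost
entries.

For $0\leq p,q\leq n$, the {\bf site} $(p,q)$ is drawn at the point
$(p+\frac12,q+\frac12)$, and $r_w(p,q)$ is the number of entries
southwest of it.  In Bruhat order, $u\leq w$ means that $r_u\geq r_w$ at
every site.  A site with $0<p,q<n$ is {\bf coessential} if
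$$w(p)\leq q<w(p+1)\quad\text{and}\quad w^{-1}(q)\leq p<w^{-1}(q+1).$$
A {\bf box} is a closed rectangle with integer corners and sides parallel
to the axes.  The box of a set of entries, written $\bx(\,\cdot\,)$, is
the smallest box containing them.

\subsection{Schubert varieties}

All varieties are complex and reduced.  Let $E_q$ be the span of the
first $q$ standard basis vectors $e_1,\ldots,e_q$ of $\C^n$.  Inside the
variety $\mathcal{F}_n$ of complete flags,
$$X_w=\{F_\bullet\mid \dim(F_p\cap E_q)\geq r_w(p,q)\text{ for all }p,q\}.$$
By Fulton's theorem~\cite{Ful}, the conditions at the coessential sites
imply the others.  Requiring equality everywhere gives the cell
$X_w^\circ$, which is open and dense in $X_w$.  It is the orbit of the
coordinate flag $e_w$ under the upper triangular group $\mathcal{B}$.
The singular locus of $X_w$ is a union of Schubert varieties, so it
contains $e_{id}$ unless it is empty.

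Let $N_w$ be the variety of lower unitriangular matrices $g$ with
$gE_\bullet\in X_w$.  We regard it as an open neighborhood of $e_{id}$ in
$X_w$.  We write $N_w\approx V$ if $N_w$ is isomorphic to the product of
an affine space and $V$, compatibly with the evident base points.

We say $w$ is in {\bf block form} if there are sites $(p,q)$ and
$(p',q')$, with $p\leq p'$ and $q\leq q'$, such that the vertical and
horizontal lines through them cut the graph as follows.  Each of the
three vertical strips and each of the three horizontal strips is
decreasing, and the northwest and southeast blocks have no entries.
Strips are allowed to be empty.  We record the numbers of entries in the
nine blocks as
\begin{equation}
\label{eqn:blocks}
\begin{array}{|c|c|c|}
\hline 0&\beta&z\\ \hline \alpha&m&\delta\\ \hline y&\gamma&0\\ \hline
\end{array}
\end{equation}
Equivalently, $w$ arises from $5274163$ by replacing its entries with
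decreasing runs of consecutive values, of lengths
$\alpha,y,\beta,m,\gamma,z,\delta$ in that order.

\begin{lemma}
\label{lem:local}
Let $w$ be in block form, and put $i=\min\{\alpha,\gamma\}$ and
$j=\min\{\beta,\delta\}$.  Then
$$N_w\approx\bigl\{\C^{y+i}\xrightarrow{\phi}\C^{i+m+j}\xrightarrow{\psi}\C^{j+z}
\bigm| \psi\phi=0,\ \rk\phi\leq i,\ \rk\psi\leq j\bigr\}.$$
\end{lemma}

\subsection{Patterns and removable entries}

An {\bf embedding} of $u$ in $w$ is a set of entries, always listed from
left to right, whose values are ordered like those of $u$.  If there is
none, $w$ {\bf avoids} $u$.  We shorten ``an embedding of $3412$'' to ``a
$3412$'', and so on.  Embeddings of $3412$ and $4231$ are called {\bf
bad}.  The Lakshmibai-Sandhya criterion~\cite{LakSan} states that $X_w$
is singular if and only if $w$ has a bad embedding.

The diagonal reflection $w\mapsto w^{-1}$ and the half turn $w\mapsto
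w_0ww_0$, where $w_0=n\cdots21$, generate a group of four {\bf
symmetries} of graphs.  They are induced by the maps $g\mapsto g^{-1}$
and $g\mapsto w_0(g^{t})^{-1}w_0$ of $GL_n$, which preserve both
$\mathcal{B}$ and the lower unitriangular group.  Hence they preserve
Bruhat order, the isomorphism type of $N_w$, and the property that $X_w$
is singular at $e_x$.  They fix $3412$ and $4231$ and permute the six
patterns of Theorem~\ref{thm:main}, so they preserve admissibility.  They
permute the roles of $\eL,\eT,\eB,\eR$ transitively, and likewise the
roles of the four entries of a $3412$.

Call $\eL$ {\bf removable} if the entries below it are decreasing.
Symmetrically, $\eB$, $\eR$, or $\eT$ is removable if the entries to its
left, above it, or to its right, respectively, are decreasing.  We say
$w$ is {\bf trim} if none of the four is removable.

\begin{lemma}
\label{lem:reduce}
Let $w$ be admissible, and let $w'\in S_{n-1}$ be obtained by deleting a
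removable entry.  Then $w'$ is admissible, $h(w')=h(w)$, and $N_w\approx
N_{w'}$.
\end{lemma}

\begin{lemma}
\label{lem:corner}
Let $w$ be trim.  Then $\eL$ and $\eB$ are the first and last entries of
a $4231$, or the first and third entries of a $3412$.  Likewise $\eT$ and
$\eR$ are the first and last entries of a $4231$, or the second and
fourth entries of a $3412$.
\end{lemma}

\subsection{The singular locus}

A permutation avoiding $3412$ is called {\bf covexillary}.

\begin{lemma}
\label{lem:covex}
If $w$ is covexillary and $X_w$ is singular at $e_x$, then $r_x>r_w$ at
some coessential site of $w$.
\end{lemma}

When $w$ is admissible, we write $\Sing X_w=X_v$ and let $D$ be the set
of sites at which $r_v>r_w$.  It is nonempty, since $v\neq w$.  The
symmetries carry $D$ along with the graph, because $r_v-r_w$ can equally
be computed by counting entries to the northeast.  The next lemma is all
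we need to know about $v$.

\begin{lemma}
\label{lem:D}
Let $w$ be admissible.
\begin{enumerate}
\item[(i)] The box of every bad embedding contains $D$.
\item[(ii)] No site of $D$ is southwest of the second entry of a $4231$
or of a $42513$.  No site of $D$ is northeast of the third entry of a
$4231$.
\item[(iii)] Every box $K$ containing $D$ contains a bad embedding.  If
such a box contains no $3412$, then some entry in $K$ is northeast of
some site of $D$.
\end{enumerate}
In particular, the intersection of the boxes of two bad embeddings
contains a bad embedding.
\end{lemma}

\section{The covexillary case}
\label{sect:covex}

By Lemma~\ref{lem:reduce} and induction on $n$, it suffices to prove that
$N_w\approx C$, with $C$ as in Theorem~\ref{thm:cone}, when $w$ is
admissible and trim.  We assume this of $w$ here and in
Section~\ref{sect:3412}.  In this section $w$ is also covexillary, so
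$h(w)=1$.

By Lemma~\ref{lem:corner}, both $\bx(\eL,\eB)$ and $\bx(\eT,\eR)$ are
boxes of embeddings of $4231$.  By Lemma~\ref{lem:D}, their intersection
contains a bad embedding, and hence an ascending pair $e,f$.  This pair
is southeast of both $\eL$ and $\eT$.  If $\eL\neq\eT$, then
$\eL,\eT,e,f$ is a $3412$.  So $\eL=\eT$, and symmetrically $\eB=\eR$.
That is, $w(1)=n$ and $w(n)=1$.

By Lemma~\ref{lem:covex}, $D$ contains a coessential site $\xi=(p,q)$.
The entry $s$ in position $p$ is southwest of $\xi$.  If an entry $e$
were southwest of $s$, then $\eL,e,s,\eR$ would be a $4231$ violating
Lemma~\ref{lem:D}(ii).  So $s$ is the lowest of the first $p$ entries.
An ascending pair $e,f$ among these entries would now give a $4231$,
namely $\eL,e,f,s$, whose box misses $\xi$.  This violates
Lemma~\ref{lem:D}(i).  Hence the entries left of $\xi$ are decreasing.
By symmetry, so are those right of $\xi$, those above it, and those below
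it.

Thus $w$ is in block form with $p'=q'=n$, so that $\beta=\delta=z=0$.
The entries in positions $1$, $p$, $p+1$, and $n$ show that $\alpha$,
$y$, $m$, and $\gamma$ are positive.  Avoidance of $653421$ gives
$\min\{\alpha,\gamma\}=1$, and avoidance of $632541$ gives
$\min\{y,m\}=1$.  By Lemma~\ref{lem:local}, $N_w\approx C$, where $C$
consists of the $(m+1)\times(y+1)$ matrices of rank at most $1$.  Up to
transposition, this is a cone of the required kind.

\section{The $3412$ containing case}
\label{sect:3412}

\subsection{An innermost embedding}

Now suppose $w$ contains $3412$.  Fix an embedding $a,b,c,d$ of $3412$
whose box is minimal under inclusion.  The following lemma is proved in
Section~\ref{sect:lemmas}.

\begin{lemma}
\label{lem:inner}
The box of every bad embedding contains $a$, $b$, $c$, and $d$.
\end{lemma}

We draw three consequences.

\smallskip
(A) {\it No entry is weakly northwest of both $a$ and $b$.}  Such an
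entry $e$ would differ from $a$ and $b$, and $e,a,b,c$ would be a $4231$
whose box misses $d$.

\smallskip
(B) {\it The permutation $w$ avoids $4231$.}  The first entry of a $4231$
is the northwest corner of its box.  That box contains $a$ and $b$,
contradicting (A).

\smallskip
(C) {\it If $a',b',c',d'$ is any $3412$, then $a'$ and $b'$ are weakly
northwest of $a$ and $b$ respectively, and $c'$ and $d'$ are weakly
southeast of $c$ and $d$ respectively.}  By symmetry it is enough to
treat $a'$.  By Lemma~\ref{lem:inner}, $a'$ is weakly left of $a$ and
$b'$ is weakly above $b$.  By (A), $b'$ is then right of $a$, and
therefore so is $c'$.  If $a'$ were below $a$, then $a',a,c',d'$ would be
a $3412$ whose box misses $b$.

\subsection{The block form}

By (B) and Lemma~\ref{lem:corner}, the entries $\eL,\eT,\eB,\eR$ occur as
first, second, third, and fourth entries of embeddings of $3412$.  In
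particular $\eL\neq\eT$ and $\eB\neq\eR$.  By (C), $\eT$ is left of $\eB$
and $\eL$ is above $\eR$.  So $\eL,\eT,\eB,\eR$ is itself a $3412$.  Also,
by (B), the entries in $\bx(\eL,\eB)$ are decreasing, as are those in
$\bx(\eT,\eR)$.

Draw vertical lines just left of $\eT$ and just right of $\eB$, and
horizontal lines just below $\eR$ and just above $\eL$.  We claim that
these put $w$ in block form.  By symmetry, we need only examine the
northwest block, the left strip, and the middle vertical strip.

If $e$ is an entry in the northwest block, then $e,\eT,\eB,\eR$ and
$\eL,e,\eB,\eR$ are both embeddings of $3412$.  By (C), $e$ is weakly
northwest of both $a$ and $b$, contradicting (A).  So this block is
empty.  The entries of the left strip therefore lie in $\bx(\eL,\eB)$ and
are decreasing.

Suppose $e,f$ is an ascending pair in the middle vertical strip.  It lies
in neither $\bx(\eL,\eB)$ nor $\bx(\eT,\eR)$, so $f$ is above $\eL$ and
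$e$ is below $\eR$.  Then $\eL,f,\eB,\eR$ and $\eL,\eT,e,\eR$ are
embeddings of $3412$.  By (C), $f$ is weakly left of $b$ and $e$ is
weakly right of $c$.  This is impossible, since $e$ is left of $f$, and
the claim follows.

In \eqref{eqn:blocks}, the numbers $\alpha,\beta,\gamma,\delta$ are
positive, as their blocks contain $\eL,\eT,\eB,\eR$.  Avoidance of
$546213$ gives $\min\{\alpha,\gamma\}=1$, and avoidance of $465132$ gives
$\min\{\beta,\delta\}=1$.  By Lemma~\ref{lem:local},
$$N_w\approx C=\bigl\{\C^{y+1}\xrightarrow{\phi}\C^{m+2}\xrightarrow{\psi}\C^{z+1}
\bigm| \psi\phi=0,\ \rk\phi\leq1,\ \rk\psi\leq1\bigr\}.$$

Every ascending pair is separated by one of the vertical lines and by one
of the horizontal lines.  Consequently the embeddings of $3412$ are
exactly the choices of one entry from each of the blocks labelled
$\alpha,\beta,\gamma,\delta$.  The middle horizontal strip is decreasing,
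so $h(w)=m+1$.

If $m>0$, then $y=z=0$ by (B), and $C$ is the quadric $\psi\phi=0$ in
$\C^{h+1}\times\C^{h+1}$.  If $m=0$, form a $2\times(y+z+2)$ matrix from
the columns of $\phi$ and one column $(-\mu,\lambda)^t$ for each row
$(\lambda,\mu)$ of $\psi$.  The conditions defining $C$ say exactly that
all its $2\times2$ minors vanish.  This completes the proof of
Theorem~\ref{thm:cone}.

\subsection{Calculation of $P_{id,w}(q)$}

Now let $w$ be any admissible permutation.  We use the standard formula
for cones~\cite[\S2.2]{dCM}.  If $Y$ is a smooth connected projective
variety with Betti numbers $b_k$, then the local intersection cohomology
at the vertex of the affine cone over $Y$ has dimension $b_k-b_{k-2}$ in
each degree $k\leq\dim_\C Y$, and vanishes in higher degrees.  Taking a
product with an affine space does not change it.

If $h=1$, then $C$ is the cone over $\PP^1\times\PP^{l-1}$, which has
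dimension $l$ and Poincar\'e polynomial $1+2q+\cdots+2q^{l-1}+q^l$, with
$q$ in degree $2$.  The formula gives $1+q$.  If $h>1$, then $C$ is the
cone over a smooth quadric of dimension $2h$, with Poincar\'e polynomial
$(1+q+\cdots+q^{2h})+q^h$.  The formula gives $1+q^h$.  By~\cite{KL2},
this proves Theorem~\ref{thm:main}.

Every cell of $X_w$ has $e_{id}$ in its closure, and so meets $N_w$.
Since $C$ is singular only at its vertex, Corollary~\ref{cor:main}
follows as well.

\section{Lemmas}
\label{sect:lemmas}

We start with two known facts that compare $X_w$ with smaller Schubert
varieties.  For the first, compare~\cite[Lemma~2.6]{Polo}
and~\cite{WooYong}; for the second, see~\cite[\S4.1]{BilBra}.

\begin{lemma}
\label{lem:delete}
Let $k=w(1)$, and let a prime denote deletion of the leftmost entry.
Reduction modulo $e_k$ identifies $\{F_\bullet\in X_w\mid F_1=\C e_k\}$
with $X_{w'}$.  The open subset of $X_w$ where $F_1\not\subseteq E_{k-1}$
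is isomorphic to $\C^{k-1}\times X_{w'}$.  If $x\leq w$ and $x(1)=k$,
then $X_w$ is singular at $e_x$ if and only if $X_{w'}$ is singular at
$e_{x'}$.
\end{lemma}

\begin{proof}
Suppose $F_1=\C e_k$ and $p\geq1$.  Reduction modulo $e_k$ lowers the
dimension of the intersection of $F_p$ and $E_q$ by $1$ if $q\geq k$, and
preserves it otherwise.  Deleting the leftmost entry has the same effect
on the count $r_w(p,q)$.  This proves the first statement.

Every flag in $X_w$ has $F_1\subseteq E_k$.  The elements of
$\mathcal{B}$ that add a vector of $E_{k-1}$ to $e_k$ and fix the other
basis vectors form a group $\C^{k-1}$.  It acts simply transitively on
the lines of $E_k$ not in $E_{k-1}$, which gives the product
decomposition.  Under it, $e_x$ corresponds to $(0,e_{x'})$.
\end{proof}

\begin{lemma}
\label{lem:lift}
Fix an embedding of $u\in S_k$ in $w$, and suppose $X_u$ is singular at
$e_\sigma$.  Let $x$ be obtained from $w$ by rearranging the values of
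the embedding, within the same positions, into the order $\sigma$.  Then
$e_x$ is a singular point of $X_w$.
\end{lemma}

\begin{proof}
Let $V$ be spanned by the $e_j$ for which $j$ is a value of the
embedding.  Let $\C^*$ act trivially on $V$, and with distinct nonzero
weights on the other basis vectors.  The component $Y$ of the fixed locus
in $\mathcal{F}_n$ through $e_w$ is the $GL(V)$-orbit of $e_w$.
Intersecting flags with $V$ identifies $Y$ with $\mathcal{F}_k$, the
point $e_x$ with $e_\sigma$, and $Y\cap X_w^\circ$ with $X_u^\circ$.  So
$X_u^\circ$ is open in the fixed locus of $X_w$, and its closure $X_u$ is
an irreducible component of that locus.  In particular $e_x\in X_w$.

The fixed locus of a torus acting on a smooth variety is
smooth~\cite{FogNor}.  If $X_w$ were smooth at $e_x$, its fixed locus
would thus be smooth there, and so would the component $X_u$.
\end{proof}

We now prove the lemmas stated earlier, in order.

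\begin{proof}[Proof of Lemma~\ref{lem:local}]
Since the strips are decreasing, all coessential sites lie in
$\{p,p'\}\times\{q,q'\}$.  So $X_w$ is defined by
$$F_p\subseteq E_{q'},\quad E_q\subseteq F_{p'},\quad
\dim(F_p\cap E_q)\geq y,\quad \dim(F_{p'}+E_{q'})\leq n-z.$$
In particular $p\leq q'$ and $q\leq p'$.

Let $F_\bullet=gE_\bullet$ with $g$ lower unitriangular.  Then $F_p$ is
the image of a unique $n\times p$ matrix $\Phi$ whose first $p$ rows form
the identity.  Also $F_{p'}$ is the kernel of a unique $(n-p')\times n$
matrix $\Psi$ whose last $n-p'$ columns form the identity.  The only
relation between these is $\Psi\Phi=0$, and the diagonal blocks of $g$,
of sizes $p$, $p'-p$, and $n-p'$, supply a complementary affine factor.

The two inclusions say that $\Phi$ vanishes after row $q'$ and that the
first $q$ columns of $\Psi$ vanish.  Let $\Phi_0$ consist of rows
$q+1,\ldots,q'$ of $\Phi$, and $\Psi_0$ of columns $q+1,\ldots,q'$ of
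$\Psi$.  The remaining conditions are
$$\Psi_0\Phi_0=0,\qquad \dim\ker\Phi_0\geq y,\qquad
\dim\coker\Psi_0\geq z.$$
Split the range $q+1,\ldots,q'$ after $\max\{p,q\}$ and after
$\min\{p',q'\}$.  Allowing blocks of size zero, we have
$$\Psi_0=\begin{pmatrix}\psi_3&\psi_1&I\\ \psi_2&\psi&0\end{pmatrix},
\qquad
\Phi_0=\begin{pmatrix}0&I\\ \phi&\phi_1\\ \phi_2&\phi_3\end{pmatrix}.$$
Here $\phi$ has $\min\{p,q\}=y+i$ columns, $\psi$ has
$n-\max\{p',q'\}=j+z$ rows, and the middle part of the range has size
$\min\{p',q'\}-\max\{p,q\}=i+m+j$.  The equation $\Psi_0\Phi_0=0$ reads
$$\psi\phi=0,\quad \phi_2=-\psi_1\phi,\quad \psi_2=-\psi\phi_1,\quad
\phi_3=-\psi_3-\psi_1\phi_1.$$
The last three equations eliminate $\phi_2$, $\psi_2$, and $\phi_3$.
They also give $\ker\Phi_0\cong\ker\phi$ and
$\coker\Psi_0\cong\coker\psi$, so the two inequalities become
$\rk\phi\leq i$ and $\rk\psi\leq j$.  All remaining coordinates are free.
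\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reduce}]
Leaving $h$ aside for the moment, we may assume by symmetry that the
deleted entry is $\eL=(1,k)$.  The values $k,\ldots,1$ appear in
decreasing order, so every coessential site has $q\geq k$.  Hence $X_w$
is stable under the subgroup $GL_k$ acting on the first $k$ coordinates.

Write a lower unitriangular matrix as $g=g_1(1\oplus g')$, where $g_1$
agrees with $g$ in the first column and with the identity elsewhere.
Then $g\in N_w$ if and only if $g_1\in GL_k$ and $1\oplus g'\in N_w$.
Apply the element of $GL_k$ that sends $e_1,e_2,\ldots,e_k$ to
$e_k,e_1,\ldots,e_{k-1}$.  By Lemma~\ref{lem:delete}, the last condition
is then seen to be equivalent to $g'\in N_{w'}$.  Thus
$N_w\cong\C^{k-1}\times N_{w'}$, and in particular $X_{w'}$ is singular.
By Lemma~\ref{lem:delete} again, $\C^{k-1}\times\Sing X_{w'}$ is a
nonempty open subset of $\Sing X_w$, so it is irreducible.  Deleting an
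entry preserves pattern avoidance, so $w'$ is admissible.

It remains to compare heights.  If $\eL$ is removable, it lies below the
fourth entry of every $3412$, as otherwise the third and fourth entries
would be an ascending pair below it.  So $\eL$ belongs to no $3412$, and
deleting it changes no height.  The half turn, which preserves heights,
gives the same for $\eR$.  A removable $\eT$ or $\eB$ belongs to no
$3412$ by symmetry, and deleting it changes no difference between the
other values.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:corner}]
Since $\eL$ is not removable, $\eL\neq\eB$.  If $\bx(\eL,\eB)$ contains
an ascending pair $e,f$, then $\eL,e,f,\eB$ is a $4231$.  Otherwise the
entries in this box are decreasing.  Since $\eB$ is not removable, some
entry $e$ left of $\eB$ is then above $\eL$.  Since $\eL$ is not
removable, some entry $f$ below $\eL$ is right of $\eB$.  Now
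$\eL,e,\eB,f$ is a $3412$.  The half turn gives the statement about $\eT$
and $\eR$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:covex}]
Coessential sites $(p,q)$ and $(p',q')$ with $p<p'$ and $q>q'$ would give
a $3412$ in positions $w^{-1}(q)<p+1<p'<w^{-1}(q'+1)$.  So the
coessential sites can be listed as $(p_1,q_1),\ldots,(p_k,q_k)$ with both
coordinates weakly increasing.  Put $r_i=r_w(p_i,q_i)$ and
$$Z=\{(G_1\subseteq\cdots\subseteq G_k,\ F_\bullet)\mid \dim G_i=r_i,\
G_i\subseteq F_{p_i}\cap E_{q_i}\}.$$
Choosing $G_1,\ldots,G_k$ and then $F_{n-1},\ldots,F_1$, in that order,
exhibits $Z$ as a tower of Grassmannian bundles.  So $Z$ is smooth.  It
projects to $X_w$ by Fulton's theorem.  Over the open set where
$\dim(F_{p_i}\cap E_{q_i})=r_i$ for all $i$, the projection has the
inverse $G_i=F_{p_i}\cap E_{q_i}$.  This open set is therefore smooth,
and it cannot contain $e_x$.
\end{proof}

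\begin{proof}[Proof of Lemma~\ref{lem:D}]
Any $x$ produced by Lemma~\ref{lem:lift} satisfies $x\leq v$, so
\begin{equation}
\label{eqn:onD}
r_x\geq r_v>r_w\quad\text{on }D.
\end{equation}
For (i), take a bad embedding and $\sigma=id$.  Then $r_x=r_w$ outside
the box of the embedding, so \eqref{eqn:onD} puts $D$ inside it.

For (ii), let $u$ be $4231$ or $42513$, so that $X_u$ is singular at
$e_{id}$.  As $u(1)>u(2)$, the conditions defining $X_u$ do not involve
$F_1$, and forgetting $F_1$ makes $X_u$ a $\PP^1$-bundle.  Hence $X_u$ is
also singular at $e_\sigma$, where $\sigma$ is $2134$ or $21345$.  Let
$t$ be the second entry of the embedding.  Only the first position of the
embedding is left of $t$.  In that position the entry of $w$ is above
$t$, and the entry of $x$ is level with $t$.  So $r_x=r_w$ at all sites
southwest of $t$, and by \eqref{eqn:onD} none of these is in $D$.  The
second sentence of (ii) follows by the half turn.

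For (iii), note that the values of a rank function at the four sites
around a lattice point determine whether that point is an entry.  Since
$D\subseteq K$, the permutations $v$ and $w$ have the same entries
outside $K$.  Delete these one at a time, always taking a leftmost,
rightmost, top, or bottom entry, and call the results $v_K$ and $w_K$.
By Lemma~\ref{lem:delete} and its symmetric versions, $X_{w_K}$ is
singular at $e_{v_K}$.  So $K$ contains a bad embedding.

If $K$ contains no $3412$, then Lemma~\ref{lem:covex} gives a coessential
site of $w_K$ at which $r_{v_K}>r_{w_K}$.  Like every coessential site,
it has an entry to its northeast.  Restoring the common entries does not
affect the difference of the rank functions, so any site of $w$
corresponding to this one lies in $D$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:inner}]
Let $K=\bx(a,b,c,d)$.  It is enough to show that $K$ contains no $4231$.
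Indeed, let $K'$ be the box of a bad embedding.  By Lemma~\ref{lem:D},
$K\cap K'$ contains a bad embedding.  This must then be a $3412$, and its
box is $K$ by minimality.  Hence $K\subseteq K'$.

The vertical lines through $b$ and $c$ and the horizontal lines through
$a$ and $d$ cut the interior of $K$ into nine open regions.  An entry in
the interior that is left of $b$ and above $d$ could replace $a$, giving
a $3412$ with a smaller box.  By this and the three symmetric statements,
only the regions labelled below can contain entries.
$$\begin{array}{|c|c|c|}
\hline \emptyset&\emptyset&A_2\\ \hline \emptyset&M&\emptyset\\
\hline A_1&\emptyset&\emptyset\\ \hline
\end{array}$$
The entries in $M$ are decreasing, since an ascending pair there could
replace $c,d$.

Suppose $A_1$ contains an ascending pair.  Then $M$ has no entries,
because $w$ avoids $526413$.  The pair forms a $4231$ with $a$ and $c$,
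so $\bx(a,c)$ contains $D$ by Lemma~\ref{lem:D}(i).  This box is smaller
than $K$, so it contains no $3412$.  By Lemma~\ref{lem:D}(iii), it has an
entry $t$ northeast of a site of $D$.  That site is right of $a$ and
above $c$, so $t$ is neither $a$ nor $c$, and therefore $t\in A_1$.  But
then $a,t,b,c,d$ is a $42513$ violating Lemma~\ref{lem:D}(ii).  So the
entries in $A_1$ are decreasing.  By the half turn, which exchanges
$526413$ and $463152$, so are those in $A_2$.

The two middle entries of a $4231$ in $K$ would be an ascending pair in
the interior of $K$.  They cannot lie in the same region.  Nor can just
one of them lie in $M$, since $w$ avoids $526413$ and $463152$.  So one
is in $A_1$ and the other in $A_2$.  The first entry of the $4231$ is
then left of $b$ and above $a$, and $K$ has no such entry.
\end{proof}

\end{document}
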